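\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Odd $q$-zeta values and even Galois representations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

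\begin{abstract}
Let $p$ be an odd prime. We prove that, modulo $p$, each odd $q$-zeta value is transcendental over the field generated by $q$ and all modular forms. Consequently, over a global function field, an odd and an even $q$-zeta value at an algebraic point are algebraically independent. More generally, the $q$-series of a two-dimensional mod $p$ Galois representation of $\Q$ is algebraic over $\overline{\F}_{p}(q,j)$ only if the representation is odd. This is a converse to Serre's modularity conjecture in which arbitrary algebraic functions are allowed in place of modular forms.
\end{abstract}

\section{Introduction}
\subsection{Classical case}
For an integer $s \geq 1$, the $q$-zeta value of weight $s$ is the series
$$\zeta_{q}(s) := \sum_{n \geq 1} \frac{n^{s-1} q^{n}}{1-q^{n}} = \sum_{n \geq 1} \sigma_{s-1}(n) q^{n} \in \Z[\![q]\!].$$
When $s \geq 2$, the product $(1-q)^{s} \zeta_{q}(s)$ tends to $(s-1)! \, \zeta(s)$ as $q \to 1$. For even $s$, it is an Eisenstein series with the constant term removed. Nesterenko (\cite{Nest}) proved that $\zeta_{q}(2)$, $\zeta_{q}(4)$ and $\zeta_{q}(6)$ are algebraically independent at every algebraic $q$ with $0 < |q| < 1$.

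Zudilin (\cite{Zudi}) raised the problem of the independence of the odd values from these three and from one another. Pupyrev (\cite{Pupy}) obtained independence results for them as complex functions of $q$. Krattenthaler, Rivoal and Zudilin (\cite{KRZ}) showed that infinitely many odd values are irrational when $1/q$ is an integer other than $\pm 1$. As far as we know, no odd value has been proved transcendental at a given algebraic point.

\subsection{Positive characteristic $q$-zeta values}
Let $p$ be an odd prime and $k := \overline{\F}_{p}$. From now on we regard $\zeta_{q}(s)$ and the modular invariant $j = q^{-1} + 744 + \cdots$ as elements of $k(\!(q)\!)$. Reduction creates many relations: every modular form and every even $q$-zeta value becomes algebraic over $k(j)$ (Example \ref{ex-mod}). So independence over $\mathbb{C}$ does not pass to $k$. Moreover, its usual proof by letting $q$ tend to a root of unity has no counterpart over $k$.

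Voloch (\cite{Volo}) proved that $q$ and $j$ are algebraically independent over $k$. Allouche and Thakur (\cite{AlTh}) reproved this by means of automata, and obtained the transcendence of $\zeta_{q}(s)$ over $k(q)$ in several cases. Transcendence over $k(q)$ can now be decided from the classification of multiplicative automatic sequences (\cite{KLM}). These results leave open whether the odd values, like the even ones, become algebraic over the modular forms. We show that they never do:

\begin{theo}\label{main_zeta}
For every odd integer $s \geq 1$, the three elements $q$, $j$ and $\zeta_{q}(s)$ are algebraically independent over $k$.
\end{theo}

This gives an analogue of the algebraic independence of $\pi$ and $\zeta(3)$:

\begin{coro}
Let $\mathcal{K}$ be a global function field of characteristic $p$, let $|-|$ be the absolute value at a place of $\mathcal{K}$, and let $\alpha \in \mathcal{K}$ satisfy $0 < |\alpha| < 1$. If $r \geq 2$ is even and $s \geq 1$ is odd, then $\zeta_{\alpha}(r)$ and $\zeta_{\alpha}(s)$ are algebraically independent over $\mathcal{K}$.
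\end{coro}
\begin{proof}
The series $\zeta_{q}(r)$ is non-constant and algebraic over $k(j)$, so it may replace $j$ in Theorem \ref{main_zeta}. The substitution $q \mapsto \alpha$ embeds $\F_{p}(\!(q)\!)$ into the completion of $\mathcal{K}$, and $\mathcal{K}$ is algebraic over $\F_{p}(\alpha)$.
\end{proof}

\begin{rema}
$(1)$ The theorem fails for $p = 2$, where $\zeta_{q}(3) = \zeta_{q}(2)$.

$(2)$ Our method treats one odd value at a time. We do not prove that the different odd values are algebraically independent of one another.

$(3)$ The derivation $q \, d/dq$ preserves the algebraic closure of $k(j)$ in $k(\!(q)\!)$. The corresponding logarithmic derivative of $\prod_{n} (1-q^{n})^{-n}$ is $\zeta_{q}(3)$. Hence the generating function of plane partitions is transcendental over $k(j)$, whereas that of ordinary partitions is algebraic over $k(q, j)$.
\end{rema}

\subsection{Series attached to Galois representations}
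Let $\rho \colon \Gal(\overline{\Q}/\Q) \to \GL_{2}(k)$ be a continuous representation. It is called \textit{even} or \textit{odd} according as complex conjugation has determinant $1$ or $-1$. For an unramified prime $\ell$, we set
$$a_{\ell} := \tr \rho(\mathrm{Fr}_{\ell}) \quad \text{and} \quad c_{\ell} := \det \rho(\mathrm{Fr}_{\ell}).$$
We say that $f = \sum_{n \geq 1} b_{n} q^{n} \in q k[\![q]\!]$ \textit{belongs to} $\rho$ if
\begin{equation}\label{hecke}
\sum_{n \geq 1} b_{\ell n} q^{n} + c_{\ell} f(q^{\ell}) = a_{\ell} f
\end{equation}
for almost all (that is, all but finitely many) primes $\ell$.

\begin{theo}\label{main}
If a non-zero series $f$ belongs to an even representation, then $q$, $j$ and $f$ are algebraically independent over $k$.
\end{theo}

The series $\zeta_{q}(s)$ belongs to $1 \oplus \chi^{s-1}$, where $\chi$ is the mod $p$ cyclotomic character. Thus Theorem \ref{main_zeta} is a special case.

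For any $\rho$, let $N$ be the product of $p$ and the conductor of $\rho$. We define $f_{\rho} = \sum b_{n} q^{n}$ by the formal identity
$$\sum_{n} b_{n} n^{-s} = \prod_{\ell \nmid N} (1 - a_{\ell} \ell^{-s} + c_{\ell} \ell^{-2s})^{-1}.$$

\begin{coro}
The series $f_{\rho}$ is algebraic over $k(q, j)$ if and only if $\rho$ is odd.
\end{coro}
\begin{proof}
If $\rho$ is odd, then $f_{\rho}$ is the reduction of a modular form. This is the theorem of Khare and Wintenberger (\cite{KhWi}) when $\rho$ is irreducible, and one uses an Eisenstein series otherwise. Now apply Example \ref{ex-mod} and Theorem \ref{main}.
\end{proof}

It is well known that an even representation does not come from a modular form mod $p$. The content of Theorem \ref{main} is that it does not come from a function on any covering of the $j$-line. Over $\mathbb{C}$, Hecke operators on non-congruence coverings are controlled by the work of Serre, Thompson (\cite{Thom}) and Berger (\cite{Berg}), which depends on complex uniformization. Our coverings may be wildly ramified, and they do carry new eigenfunctions. For example, if $g \in q\F_{p}[\![q]\!]$ is a modular eigenform, then $y = g + g^{p} + g^{p^{2}} + \cdots$ has the same eigenvalues and satisfies $y - y^{p} = g$.

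\subsection{Outline of this paper}
Section \ref{notat} fixes the notation. Section \ref{tower} collects the facts on modular curves and quaternion algebras that we need, including a case of the congruence subgroup property. Theorem \ref{main} is proved in Section \ref{proof}, and a lemma on tensor products is deferred to \ref{app}.

The argument runs as follows. Assuming that $f$ is algebraic, we first eliminate $q$. We then show that the semisimple part of the monodromy of $f$ defines a covering on which the Hecke operators act. The last step of the filtration given by the unipotent part yields an eigenvector in a tensor product, and we reduce to a single factor. Finally we restrict to the supersingular points, where only odd representations occur. Linear disjointness is used as in \cite{Thom}, the amalgam argument goes back to Ihara (\cite{Ihar}), and the restriction to supersingular points is an idea of Serre (\cite{Ser2}).

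\section{Notations}\label{notat}
Let $\Omega$ be an algebraic closure of $\bigcup_{p \nmid n} k(\!(q^{1/n})\!)$. We choose compatible primitive roots of unity $\xi_{n} \in k$ for $p \nmid n$. For each prime $\ell \neq p$, we fix extensions to $\Omega$ of the substitutions
$$\sigma \colon q^{1/n} \mapsto \xi_{n} q^{1/n} \quad \text{and} \quad d = d_{\ell} \colon q^{1/n} \mapsto q^{\ell/n}.$$
For any integer $n$ prime to $\ell$, equation (\ref{hecke}) reads
\begin{equation}\label{hecke2}
\sum_{i=0}^{\ell-1} \sigma^{ni} d^{-1} f + \ell c_{\ell} \, d f = \ell a_{\ell} f.
\end{equation}
We put $j' := d^{-1} j$. The field $k(j, j')$ is separable of degree $\ell + 1$ over both $k(j)$ and $k(j')$. Hence $\sigma$ and $d$ preserve the separable closure $E$ and the algebraic closure $\Eb$ of $k(j)$ in $\Omega$.

We write $\wp(g) := g^{p} - g$. Tensor products are over $k$ unless indicated otherwise. For a finite Galois extension $F/\Q$, we denote by $\CC(F)$ the set of unramified primes whose Frobenius class is the class of complex conjugation. It is infinite by the Chebotarev density theorem.

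\section{Review of modular towers}\label{tower}
General references are \cite{Igus} and \cite{KaMa}. For $p \nmid n$, let $M_{n} \subset k(\!(q^{1/n})\!)$ be the function field of the modular curve $X(n)$ over $k$. It is Galois over $k(j)$ with group $\SL_{2}(\Z/n)/\{\pm 1\}$.

Let $P$ be a non-empty set of primes greater than $p$, and let $M_{P}$ be the union of the $M_{n}$ for which all prime factors of $n$ lie in $P$. For such $n > 1$, the extension $M_{P}/M_{n}$ is tame at the cusps and unramified elsewhere. The restricted product
$$G := {\prod_{\ell \in P}}' G_{\ell}, \qquad G_{\ell} := \SL_{2}(\Q_{\ell}),$$
acts on $M_{P}$ by changing the level structure. This action is smooth, that is, all stabilizers are open. The automorphism $\sigma$ acts as an elementary unipotent matrix in $\prod_{\ell \in P} \SL_{2}(\Z_{\ell})$. For $\ell \in P$, the automorphism $d_{\ell}$ preserves $M_{P}$ and normalizes $G$. It acts on $G$ as conjugation by a rational diagonal matrix whose entries have ratio $\ell^{\pm 1}$.

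Fix $\ell \in P$. We set
$$K := \SL_{2}(\Z_{\ell}), \quad K' := d^{-1} K d, \quad I := K \cap K'.$$
The groups $K$ and $K'$ are the stabilizers of $j$ and $j'$ in $G_{\ell}$, and $G_{\ell} = K *_{I} K'$ (\cite[II.1.4]{Ser1}). The group $G_{\ell}$ is perfect and has no proper open normal subgroup.

Let $u \in K$ be the $\ell$-component of $\sigma$, and choose $w \in K$ with $w j' = d j$. Then $1, u, \dots, u^{\ell-1}, w$ represent $K/I$, and
$$u^{\ell} \in K', \qquad u \in w K' w^{-1} = d K d^{-1}.$$

\begin{defi}
An \textit{$\ell$-module} is a smooth $k$-representation $Z$ of $G_{\ell}$ with a linear automorphism $d$ compatible with the above conjugation. We put $Z^{0} := Z^{G_{\ell}}$ and $\overline{Z} := Z/Z^{0}$. On $Z^{K}$ we define the operators
$$T := \sum_{\gamma \in K/I} \gamma d^{-1} \quad \text{and} \quad \Theta := \sum_{\gamma \in K/I} \ \sum_{\gamma' \in K'/I} \gamma \gamma'.$$
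\end{defi}

Since $G_{\ell}$ is perfect, $\overline{Z}$ has no non-zero invariant vector. The same holds for $\overline{Z} \otimes Y$ for any $\ell$-module $Y$. Indeed, the components of an invariant tensor span a finite-dimensional smooth subrepresentation of $\overline{Z}$, and such a representation is trivial. If $\ell \equiv -1 \bmod p$, then $T Z^{0} = 0$.

The operator $\Theta$ is the sum over all paths of length two from the base vertex of the tree of $G_{\ell}$. The element $z := d w^{-1} d$ normalizes $G_{\ell}$ and $K$, and it commutes with $\Theta$. Substituting $w^{-1} d z^{-1}$ for the right-hand $d^{-1}$ in $T^{2}$ gives $T^{2} = \Theta z^{-1}$. Hence
\begin{equation}\label{square}
T^{2n} = z^{-n} \Theta^{n} \quad \text{on } Z^{K}.
\end{equation}

We call a place of an algebraic extension of $k(j)$ cuspidal, ordinary or supersingular according to the value of $j$. The functions $\gamma j'$ ($\gamma \in K/I$) specialize to the invariants of the $\ell + 1$ quotients by subgroups of order $\ell$. We need one fact for each kind of place.

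\begin{enumerate}
\item[(C)] Let $v$ be a valuation with $v(j) = -1$. By the theory of the Tate curve, one of the $v(\gamma j')$ is $-\ell$ and the others are $-1/\ell$.
\item[(O)] The \textit{level} of an ordinary invariant is the exponent of $\ell$ in the conductor of its endomorphism ring. A curve of level $N$ has at least one quotient of level $N + 1$. If $N \geq 1$, then one quotient has level $N - 1$ and the other $\ell$ have level $N + 1$ (\cite[Proposition 23]{Kohe}).
\item[(S)] Consider a supersingular place of $M_{P}$. Its endomorphism ring $\mathcal{O}$ is a maximal order in the quaternion algebra $D$ over $\Q$ ramified at $p$ and $\infty$. The Tate modules identify $G$ with the group of norm one elements of $D$ over the $P$-adeles. The stabilizer of the place is the group $\Gamma$ of norm one elements of $\mathcal{O}[1/\ell : \ell \in P]$. By the Kodaira--Spencer isomorphism, $\Gamma$ acts on the cotangent line through $\F_{p^{2}}^{\times}$.
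\end{enumerate}

For the next two statements, we assume that $P$ contains almost all primes that split completely in some finite Galois extension of $\Q$.

\begin{theo}[{\cite[Theorem B]{PrRa}}]\label{csp}
Every subgroup of finite index in $\Gamma$ contains $D^{1} \cap U^{P}$ for some compact open subgroup $U^{P}$ of $\prod'_{\ell \notin P} D^{1}(\Q_{\ell})$. Here $D^{1}$ is the group of elements of reduced norm one.
\end{theo}

\begin{rema}
Prasad and Rapinchuk prove that the congruence kernel of a simply connected almost simple group of inner type is trivial for any set of places which contains the archimedean ones, contains almost all of a Chebotarev class, and contains no anisotropic finite place. They assume the Margulis--Platonov conjecture, which for $D^{1}$ is a theorem of Margulis (\cite{Marg}).
\end{rema}

\begin{lemm}\label{quat}
Let $\Gamma' \subset \Gamma$ have finite index, and let $U \subset G$ be a compact open subgroup. There is a finite Galois extension $F/\Q$ such that, for almost all $\ell \in P \cap \CC(F)$, the operator $\Theta$ is nilpotent on the space of functions $\Gamma' \backslash G / U \to k$.
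\end{lemm}
\begin{proof}
Take $U^{P}$ as in Theorem \ref{csp}. Choose a compact open subgroup $\widetilde{U} \subset D^{\times}(\Af)$ with $\widetilde{U} \cap D^{1}(\Af) \subset U U^{P}$. Suppose that $\delta \gamma \upsilon = \gamma'$ with $\delta \in D^{\times}$, $\gamma, \gamma' \in G$ and $\upsilon \in \widetilde{U}$. The norm of $\delta$ lies in $\Q_{>0} \cap \widehat{\Z}^{\times} = \{1\}$, and it follows that $\gamma' \in \Gamma' \gamma U$. Hence each of our functions is the restriction of a function on the finite set $D^{\times} \backslash D^{\times}(\Af) / \widetilde{U}$.

Let $t_{\ell}$ and $s_{\ell}$ be the usual Hecke operator and central operator on this set. For almost all $\ell \in P$, restriction carries $t_{\ell}^{2} s_{\ell}^{-1}$ to $\Theta$.

The operator $t_{\ell}$ is given by an integer matrix. By the Jacquet--Langlands correspondence (\cite{JaLa}), each of its complex eigenvalues is, up to a root of unity, either $\ell + 1$ or the $\ell$-th coefficient of one of finitely many newforms of weight two. Fix a prime of $\overline{\Q}$ above $p$. Let $F$ contain the $p$-th roots of unity and the fields cut out by the residual representations of these newforms. These representations are odd, so complex conjugation has trace zero. For almost all $\ell \in \CC(F)$, all eigenvalues therefore reduce to zero, and $t_{\ell}$ is nilpotent over $k$.
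\end{proof}

\begin{exam}\label{ex-mod}
Let $g$ be a modular form of integral weight $r$ and any level, with algebraic $p$-integral coefficients. The normalized Eisenstein series $G_{0}$ of weight $2(p-1)$ is congruent to $1$ mod $p$, and $g^{2(p-1)}/G_{0}^{r}$ is algebraic over $\Q(j)$. Reducing a primitive equation, we find that the reduction of $g$ is algebraic over $k(j)$.

Now let $r$ be even. The reduction of $\zeta_{q}(r)$ is unchanged if we add $p - 1$ to $r$, so we may assume $r \geq 4$. Then
$$\zeta_{q}(r) - \zeta_{q}(r)^{p} = \sum_{p \nmid n} \sigma_{r-1}(n) q^{n}$$
is the reduction of a form of level $p^{2}$. Thus $\zeta_{q}(r)$ is algebraic over $k(j)$.
\end{exam}

\section{Algebraic independence}\label{proof}
We begin by eliminating the variable $q$. This step does not involve the parity of $\rho$.

\begin{lemm}\label{no-q}
If $f$ belongs to $\rho$ and is algebraic over $k(q, j)$, then $f \in E$.
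\end{lemm}
\begin{proof}
Let $h$ be the height on $\Eb$. It is zero on $k$, and otherwise
$$h(\alpha) = [k(j, \alpha) : k(\alpha)] / [k(j, \alpha) : k(j)].$$
We have $h(\alpha^{n}) = n h(\alpha)$ and $h(\sigma \alpha) = h(\alpha)$. Since $k(j, j')$ has the same degree over $k(j)$ and $k(j')$, we also have $h(d \alpha) = h(\alpha)$. As $d q = q^{\ell}$, this recovers Voloch's theorem that $q \notin \Eb$.

Suppose that $f \notin \Eb$. We consider valuations of the algebraic closure of $\Eb(q)$ that are trivial on $\Eb$. The element $f$ has a pole at one of them. There is a finite set $\Sigma \subset \Eb$ such that the value of $q$ at every pole of $f$ lies in $\Sigma \cup \{\infty\}$. Let $\ell$ be a large prime.

Assume first that $q$ takes a value $\alpha \neq 0, \infty$ at some pole of $f$. Then $df$ has a pole at which $q^{\ell}$ takes the value $d \alpha$. Since $\ell > [\Eb(q, f) : \Eb(q)]$, the element $q$ has degree $\ell$ over $\Eb(q^{\ell}, df)$. So for each of the $\ell$ solutions $\beta$ of $\beta^{\ell} = d \alpha$, there is a pole of $df$ at which $q$ takes the value $\beta$.

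By (\ref{hecke2}), it is also a pole of $f$ or of some $\sigma^{i} d^{-1} f$. In the first case $\beta \in \Sigma$. In the second case $\beta = (\sigma^{i} d^{-1} \alpha')^{\ell}$ for some $\alpha' \in \Sigma$, and therefore $h(\alpha) = \ell^{2} h(\alpha')$. As $\ell$ is large, this forces $\alpha' \in k$ and $\beta = \alpha'^{\ell}$. Hence $\ell \leq 2 \, \# \Sigma$, which is absurd.

Thus all poles lie over $q = 0, \infty$. Let $\mu > 0$ be the maximum of $-v(f)/|v(q)|$ over these poles. At some valuation $df$ has a pole of order $\ell \mu |v(q)|$, while the other terms of (\ref{hecke2}) have poles of order at most $\mu |v(q)|$. This is again absurd, so $f \in \Eb$. Finally, $k(\!(q)\!) = k(\!(1/j)\!)$ is separable over $k(j)$.
\end{proof}

From now on, let $f \in E$ be a non-zero series belonging to $\rho$. Put $\Pi := \Gal(E/k(j))$. Let $W$ be the $k$-span of the conjugates of $f$, and let $e$ be the order of the image of $\Pi$ in $\GL(W)$. Let $L/k(j)$ be the extension cut out by the semisimplification of $W$. We take
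$$P := \{ \ell > \max(e, p) \mid \text{$\rho$ is unramified at $\ell$, (\ref{hecke}) holds, and } a_{\ell} \neq 0 \}$$
and $\LL := L M_{P}$. A prime with $\rho(\mathrm{Fr}_{\ell}) = 1$ has $a_{\ell} = 2 \neq 0$, so $P$ satisfies the assumption of Theorem \ref{csp}.

The group $\Gal(M_{P}/k(j))$ is topologically generated by pro-$\ell$ subgroups with $\ell > e$. Hence $k(j)(W)$ and $M_{P}$ are linearly disjoint over $k(j)$. In particular $\LL = L \otimes_{k(j)} M_{P}$.

\begin{lemm}\label{equiv}
The action of $G$ on $M_{P}$ extends to a smooth action on $\LL$ in which $\prod_{\ell \in P} \SL_{2}(\Z_{\ell})$ fixes $L$. For each $\ell \in P$, the automorphism $d_{\ell}$ preserves $\LL$ and normalizes this action.
\end{lemm}
\begin{proof}
Fix $\ell \in P$. Put $W' := d^{-1} W$ and $L' := d^{-1} L$, and set
$$\Pi_{0} := \Gal(E/k(j, j')), \qquad \Pi_{1} := \Gal(E/M_{\ell}).$$
Then $\Pi/\Pi_{1} = \PSL_{2}(\F_{\ell})$, and $B := \Pi_{0}/\Pi_{1}$ is a Borel subgroup. By linear disjointness, $\Pi_{1}$ has the same image in $\GL(W)$ as $\Pi$. Applying $d^{-1}$ to that disjointness, we see that $\Pi_{1}$ has the same image in $\GL(W')$ as $\Gal(E/k(j'))$. So the irreducible constituents of $W$ remain irreducible and distinct on $\Pi_{1}$, and likewise for $W'$.

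If $\widetilde{w} \in \Pi$ lifts $w$, then $d \widetilde{w}^{-1} d$ fixes $j$, and so $df \in \widetilde{w} W'$. Since $a_{\ell} \neq 0$, equation (\ref{hecke2}) shows that $W$ is a subquotient of $\Ind_{\Pi_{0}}^{\Pi} W'$.

Let $\pi$ be a constituent of $W$. It occurs in $\Ind_{\Pi_{0}}^{\Pi} \pi'$ for some constituent $\pi'$ of $W'$. On the normal subgroup $\Pi_{1}$, it is therefore isomorphic to a $\Pi$-conjugate of $\pi'$, and hence to $\pi'$ itself. Thus $\pi' \cong \pi \otimes \delta$ on $\Pi_{0}$ for a character $\delta$ of $B$, and
$$\Ind_{\Pi_{0}}^{\Pi} \pi' \cong \pi \otimes \Ind_{B}^{\PSL_{2}(\F_{\ell})} \delta.$$
As $\pi$ is irreducible on $\Pi_{1}$, the trivial representation must occur in the last factor. Taking invariants under the unipotent radical of $B$ is exact, and for this factor it gives the characters $\delta$ and $\delta^{-1}$. Hence $\delta = 1$.

The spaces $W$ and $W'$ have equally many distinct constituents, so their sets of constituents on $\Pi_{0}$ coincide. Comparing kernels, we obtain
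$$L \cdot k(j, j') = L' \cdot k(j, j').$$
It follows that $d \LL = \LL$. Let $K$ act on $\LL = L \otimes_{k(j)} M_{P}$, and $K'$ on $\LL = L' \otimes_{k(j')} M_{P}$, through the second factors. By the last equality these actions agree on $I$. They therefore define an action of $G_{\ell} = K *_{I} K'$ commuting with $H := \Gal(\LL/M_{P})$.

This is the only lift commuting with $H$. Indeed, two such lifts differ by a homomorphism from the perfect group $G_{\ell}$ to the center of $H$. By this uniqueness, $d$ normalizes the lifts, and the lift of $G_{\ell}$ commutes with the lifts at the other primes and with $\prod_{\ell' \neq \ell} \SL_{2}(\Z_{\ell'})$. Together they give the required action.
\end{proof}

Put $\Delta := \Gal(E/\LL)$. Artin--Schreier theory gives
$$A := \Hom_{\mathrm{cont}}(\Delta, k) = (\LL/\wp \LL) \otimes_{\F_{p}} k.$$
Both $\LL$ and $A$ are smooth representations of $G$, and they are $\ell$-modules for each $\ell \in P$. Let $\LL^{\mathrm{reg}}$ be the ring of elements of $\LL$ all of whose poles are supersingular. Let $A^{\mathrm{reg}}$ be the $k$-span of its image in $A$.

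\begin{lemm}\label{reg}
Let $Z$ be $\LL$ or $A$, and let $\ell \in P$. Every finite-dimensional $T$-stable subspace $C$ of $Z^{K}$ is contained in $Z^{\mathrm{reg}}$.
\end{lemm}
\begin{proof}
For a valuation $v$ of $\LL$ trivial on $k$ and $g \in \LL$, put $o_{v}(g) := \max(0, -v(g))$.

When $Z = A$, we replace $C$ by the smallest $\F_{p}$-subspace of $\LL/\wp \LL$ whose $k$-span contains it. This subspace is again finite-dimensional, $K$-fixed and $T$-stable. We define $o_{v}$ of a class as the infimum over its representatives. The classes in $C$ are represented in one field $L M_{n}$ with $n > 1$. The corresponding curve becomes affine when its supersingular points are removed. So, by subtracting elements $\wp(h)$, we find for each class a representative whose other poles all have order prime to $p$. Since $\LL / L M_{n}$ is tame, this representative attains the infimum at every non-supersingular $v$.

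In both cases $o_{v}$ satisfies the ultrametric inequality. It suffices to show that $o_{v}$ vanishes on $C$ at the ordinary and cuspidal places. We say that $g$ has a pole at $v$ if $o_{v}(g) > 0$.

Suppose that there are ordinary poles. They lie over finitely many values of $j$, so we can choose $g \in C$ with a pole of maximal level $N$. Then $d^{-1} g$ has a pole at a place where $j'$ has level $N$. Since $K'$ fixes $d^{-1} g$, we may move this place by $K'$ so that $j$ has level $N + 1$ there. By (O), the functions $\gamma j'$ with $\gamma \in K \smallsetminus I$ have level $N + 2$, so the corresponding $\gamma d^{-1} g$ have no pole there. Hence $T g \in C$ has a pole of level $N + 1$, contrary to the choice of $N$.

Suppose that there are cuspidal poles. Let $\mu > 0$ be the maximum of $o_{v}(g)/|v(j)|$ over $g \in C$ and cuspidal $v$, and let $g$ attain it. Using (C) and moving by $K'$, we find $v$ with
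$$v(j') = -\ell, \qquad v(j) = -1, \qquad o_{v}(d^{-1} g) = \ell \mu.$$
By (C) again, the other terms of $T g$ have $o_{v} \leq \mu/\ell$. Thus $o_{v}(T g) = \ell \mu > \mu$, a contradiction.
\end{proof}

\begin{lemm}\label{nilp}
Let $Z$ be $\LL$ or $A$, and let $C \subset Z$ be a finite-dimensional subspace. There is a finite Galois extension $F/\Q$ with the following property. For almost all $\ell \in P \cap \CC(F)$, the image of $C$ in $\overline{Z}$ contains no non-zero subspace $V$ with $T V = V$.
\end{lemm}
\begin{proof}
We first find $F$ such that a power of $T$ kills $C \cap Z^{\mathrm{reg}}$. The operator $T$ commutes with the projection $\LL \to \LL/\wp \LL$. By (\ref{square}), it is therefore enough to make a power of $\Theta$ kill a given finite subset of $\LL^{\mathrm{reg}}$. Let $U \subset G$ be a compact open subgroup fixing this subset.

The supersingular valuations of $\LL$ are discrete, and we normalize them to have value group $\Z$. Let $R_{\mu} \subset \LL^{\mathrm{reg}}$ consist of the elements whose poles have order at most $\mu$. These spaces are $G$-stable and exhaust $\LL^{\mathrm{reg}}$, and $R_{0} = k$.

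The field $L$ has finitely many supersingular places. Hence those of $\LL$ form finitely many $G$-orbits. Choose representatives $v_{i}$ and uniformizers $\varpi_{i}$. The stabilizer of $v_{i}$ has finite index in a group $\Gamma_{i}$ as in (S). It acts on the cotangent line at $v_{i}$ by a character. Raising this character to the ramification index of $v_{i}$ over $M_{P}$ gives the character in (S). So it has finite order, and its kernel $\Gamma_{i}'$ has finite index in $\Gamma_{i}$.

To $g \in R_{\mu}^{U}$, with $\mu \geq 1$, we attach the functions
$$\Gamma_{i}' \backslash G / U \to k; \quad \gamma \mapsto (\varpi_{i}^{\mu} \cdot \gamma g)(v_{i}).$$
This map has kernel $R_{\mu-1}^{U}$, and it commutes with $\Theta$ for almost all $\ell \in P$. Let $F$ contain the $p$-th roots of unity and the fields that Lemma \ref{quat} provides for the pairs $(\Gamma_{i}', U)$. For almost all $\ell \in P \cap \CC(F)$, a power of $\Theta$ maps $R_{\mu}^{U}$ into $R_{\mu-1}^{U}$. On $R_{0}$ it acts as $(\ell + 1)^{2} = 0$. This proves our first claim.

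Now let $\ell$ be such a prime, large enough that $K$ fixes $C$. Let $V$ be a subspace of the image of $C$ with $T V = V$, and let $C'$ be its inverse image in $C$. We have $T C' \subset C' + Z^{0}$ and $T Z^{0} = 0$. So $C' + T C'$ is finite-dimensional and $T$-stable, and Lemma \ref{reg} gives $C' \subset C \cap Z^{\mathrm{reg}}$. A power of $T$ thus kills $C'$, and $V = 0$.
\end{proof}

The last ingredient is purely representation-theoretic. Its proof is in \ref{app}.

\begin{lemm}\label{tensor}
Let $Z_{1}$ and $Z_{2}$ be $\ell$-modules with $Z_{1}^{0} = Z_{2}^{0} = 0$. Then $Z_{1}^{K} \otimes Z_{2}^{K}$ contains no non-zero eigenvector of the operator $T$ of $Z_{1} \otimes Z_{2}$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be even, and suppose that $q$, $j$ and $f$ are algebraically dependent. Since $q$ and $j$ are independent, Lemma \ref{no-q} gives $f \in E$. We use the objects $P$, $\LL$, $\Delta$ and $A$ attached to $f$ above.

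For $m \geq 0$, set
$$E_{m} := \{ g \in E \mid (\delta_{0} - 1) \cdots (\delta_{m} - 1) g = 0 \text{ for all } \delta_{0}, \dots, \delta_{m} \in \Delta \},$$
and put $E_{-1} := 0$. For $g \in E_{m}$, the map
$$\Delta^{m} \to \LL; \quad (\delta_{1}, \dots, \delta_{m}) \mapsto (\delta_{1} - 1) \cdots (\delta_{m} - 1) g$$
is a homomorphism in each variable and factors through a finite quotient. It therefore defines an element $s(g)$ of $X := A^{\otimes m} \otimes \LL$. The map $s \colon E_{m} \to X$ is $k$-linear with kernel $E_{m-1}$. It commutes with every $k$-automorphism of $E$ that preserves $\LL$, in particular with $\sigma$ and with $d_{\ell}$ for $\ell \in P$.

The group $\Delta$ acts unipotently on $W$, so $f$ lies in some $E_{m}$. Let $m$ be the least integer such that $E_{m}$ contains a non-zero series $g$ belonging to $\rho$. Then $x := s(g)$ is non-zero. Write $X = X_{0} \otimes \cdots \otimes X_{m}$, where each factor is $A$ or $\LL$. Choose finite-dimensional subspaces $C_{i} \subset X_{i}$ with $x \in C_{0} \otimes \cdots \otimes C_{m}$.

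Let $F$ contain the field cut out by $\rho$ and the fields that Lemma \ref{nilp} provides for the $C_{i}$. As $\rho$ is even and $p$ is odd, complex conjugation acts by $\pm 1$. So $a_{\ell} = \pm 2 \neq 0$ for $\ell \in \CC(F)$, and almost all of these primes lie in $P$. This is the only use of the parity of $\rho$. We fix $\ell \in P \cap \CC(F)$ so large that $g$ satisfies (\ref{hecke}), that $K$ fixes every $C_{i}$, and that the conclusion of Lemma \ref{nilp} holds for every $C_{i}$.

If $e \mid n$, then $\sigma^{n}$ fixes $L$, so it acts on $\LL$ and $X$ as a unipotent element of $G$. Choose such an $n$ prime to $\ell$, and so divisible that the components of this element away from $\ell$ fix $d^{-1} x$. Since $u^{\ell}$ also fixes $d^{-1} x$, we have
\begin{equation}\label{sym}
s \Bigl( \sum_{i=0}^{\ell-1} \sigma^{ni} d^{-1} g \Bigr) = \sum_{i=0}^{\ell-1} u^{i} d^{-1} x.
\end{equation}

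We claim that $x \notin X^{0}$. Write $g = \sum b_{r} q^{r}$, and consider
$$g' := \sum_{\ell \nmid r} b_{r} q^{r} = g - \ell^{-1} d \sum_{i=0}^{\ell-1} \sigma^{ni} d^{-1} g \in E_{m}.$$
This series belongs to $\rho$. It is non-zero, because (\ref{hecke}) shows that the least $r$ with $b_{r} \neq 0$ is prime to $\ell$. If $x$ were $G_{\ell}$-invariant, then (\ref{sym}) would give $s(g') = 0$. Thus $g'$ would lie in $E_{m-1}$, against the minimality of $m$. This proves the claim.

Next we apply $s$ to equation (\ref{hecke2}) for $g$. By (\ref{sym}), we obtain
$$\ell a_{\ell} x - T x = \ell c_{\ell} \, d x - w d^{-1} x.$$
The left side is fixed by $K$ and the right side by $d K d^{-1} = w K' w^{-1}$. These groups generate $G_{\ell}$, so
\begin{equation}\label{eigen}
T x \equiv \ell a_{\ell} x \mod X^{0}.
\end{equation}

By the claim, $x$ does not lie in $X_{0}^{0} \otimes \cdots \otimes X_{m}^{0}$. So there is an index $i$ such that the image $\overline{x}$ of $x$ in $\overline{X_{i}} \otimes Y$ is non-zero, where $Y$ is the tensor product of the other factors. This module has no invariant vectors, so (\ref{eigen}) becomes $T \overline{x} = \ell a_{\ell} \overline{x}$. By Lemma \ref{tensor}, the image of $\overline{x}$ in $\overline{X_{i}} \otimes \overline{Y}$ vanishes. Hence $\overline{x} \in (\overline{X_{i}})^{K} \otimes Y^{0}$, and on this space $T$ acts as $T \otimes d^{-1}$.

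Let $V$ be the smallest subspace of $\overline{X_{i}}$ with $\overline{x} \in V \otimes Y^{0}$. It is non-zero and lies in the image of $C_{i}$. Since $d^{-1}$ is bijective on $Y^{0}$ and $\ell a_{\ell} \neq 0$, the equation
$$(T \otimes d^{-1}) \overline{x} = \ell a_{\ell} \overline{x}$$
implies $T V = V$. This contradicts Lemma \ref{nilp}.
\end{proof}

\appendix
\def\thesection{Appendix \Alph{section}}
\section{}\label{app}
We use one fact from modular representation theory. Let $\ell \geq 5$ be a prime different from $p$. In the permutation module $k[\mathbb{P}^{1}(\F_{\ell})]$ of $\SL_{2}(\F_{\ell})$, let $S$ be the submodule of vectors with coefficient sum zero, and let $S'$ be the line of constant vectors. Since $p$ is odd, the module $S/(S \cap S')$ is simple (\cite{Mort}).

\begin{proof}[Proof of Lemma \ref{tensor}]
For a primitive $\ell$-th root of unity $\xi \in k$, put $e_{\xi} := \sum_{i=0}^{\ell-1} \xi^{i} u^{i}$. We first show that $e_{\xi}$ is injective on $Z^{K'}$ whenever $Z^{0} = 0$.

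Let $y \in Z^{K'}$ satisfy $e_{\xi} y = 0$. Consider the $K$-linear map
$$k[\mathbb{P}^{1}(\F_{\ell})] = k[K/I] \to Z; \quad [\gamma] \mapsto \gamma y.$$
Its kernel $N$ contains $\sum_{i} \xi^{i} [u^{i}]$, which lies in $S$ but not in $S'$. By simplicity, $S \subset N + S'$. Hence for every $\gamma \in K$, the vector $\gamma y - y$ lies in the image of $S'$, on which $K$ acts trivially. The map $\gamma \mapsto \gamma y - y$ is thus a continuous homomorphism from $K$ to a group of exponent $p$. It vanishes because $K$ is generated by pro-$\ell$ subgroups. So $y$ is fixed by $K$ and $K'$, and $y = 0$.

Now let $x \in Z_{1}^{K} \otimes Z_{2}^{K}$ satisfy $T x = \lambda x$. Put $y := d^{-1} x \in Z_{1}^{K'} \otimes Z_{2}^{K'}$, so that
$$\lambda x = \sum_{i=0}^{\ell-1} (u^{i} \otimes u^{i}) y + (w \otimes w) y.$$
We apply $e_{\xi} \otimes e_{\xi^{-1}}$. The element $u$ fixes $Z_{1}^{K}$ and $w Z_{1}^{K'}$, so this operator kills both $\lambda x$ and $(w \otimes w) y$. On $K'$-fixed vectors we have $e_{\xi} u^{i} = \xi^{-i} e_{\xi}$. What remains is
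$$\ell \, (e_{\xi} \otimes e_{\xi^{-1}}) y = 0.$$
A tensor product of injective linear maps is injective, so $y = 0$ and $x = 0$.
\end{proof}

\end{document}
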